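\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}

\title{Lagrangian 3-form structure for the discrete, semi-discrete\\
and matrix Darboux systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lagrangian 3-form is constructed for the Darboux system in any number of
independent variables, each of which may be discrete or continuous. Its
components are explicit expressions in dilogarithms, analytic in the lattice
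spacings, and at zero spacing they become those of Nijhoff's Darboux--KP
3-form. The multiform Euler--Lagrange equations are equivalent to the Darboux
system, and the exterior derivative has a double zero on solutions. The
rotation coefficients have to be normalised symmetrically: in the conventional
normalisation every Lagrangian on the elementary cube is shown to be trivial.
The construction also yields a 3-form in terms of the $\tau$-function, and it
is extended to the matrix (non-Abelian) system.
\end{abstract}

\section{Introduction}

A Lagrangian multiform, in the sense of Lobb and Nijhoff \cite{LN}, is a
$d$-form $\mathsf L$ on a space of more than $d$ independent variables whose
action is required to be critical on all $d$-dimensional hypersurfaces at once.
It is the variational counterpart of multidimensional consistency. The
multiform Euler--Lagrange (EL) equations read $\delta\dd\mathsf L=0$, and one
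also asks that $\mathsf L$ be closed on their solutions. Both requirements are
met on the solutions of a system on which $\dd\mathsf L$ has a \emph{double
zero}, cf.\ \cite{SNC}.

This paper is concerned with the Darboux system
\begin{equation}\label{cont}
\partial_kB_{ij}=B_{ik}B_{kj},\qquad i,j,k\ \text{distinct},
\end{equation}
which generates the Kadomtsev--Petviashvili (KP) hierarchy when the
independent variables are read as Miwa variables \cite{MAK}. Nijhoff
\cite{Nij22} proved that the 3-form with components
\begin{equation}\label{NL}
\tfrac12\sum_{\rm cycl}\bigl(B_{ji}\partial_kB_{ij}-B_{ij}\partial_kB_{ji}\bigr)
+B_{ij}B_{jk}B_{ki}-B_{ji}B_{ik}B_{kj}
\end{equation}
has the double zero property for \eqref{cont}, and he gave a matrix version.
He left open whether the discrete Darboux system \cite{BK,DS}, which governs
quadrilateral lattices, has such a structure.

Later work has come close to this question. The form \eqref{NL} was
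identified as a Chern--Simons form in \cite{MNR}, for continuous variables.
Discrete 3-forms are known for the octahedral equations of the KP family,
namely Hirota's equation \cite{LNQ,BPS16} and the potential lattice KP
equation with semi-discrete variants \cite{Nij24}. Xue, Ferapontov and Pavlov
\cite{XFP} recently found three-dimensional Lagrangians, in terms of the
$\tau$-function, for the continuous, semi-discrete and discrete Darboux
systems, and they assembled the continuous ones into a 3-form. Earlier,
Bazhanov, Mangazeev and Sergeev \cite{BMS}, cf.\ also \cite{Ser}, had derived
an action on $\mathbb Z^3$ from the symplectic structure of the discrete
system \cite{BS}. I know of no 3-form for the discrete or semi-discrete
Darboux system, scalar or matrix.

Here I construct one. The main result, Theorem \ref{main}, treats all mixtures
of discrete and continuous directions by a single formula, and contains the
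main theorem of \cite{Nij22} as the case where all spacings vanish. It is
proved in the next section. Section 3 explains the relation to the
conventional discrete system and why its normalisation has to be changed.
Section 4 passes to the $\tau$-function, Section 5 treats the matrix case, and
the limits of the construction are discussed at the end.

\section{Lagrangian 3-form structure for the Darboux system with arbitrary
spacings}

Let $I$ be a finite ordered set with $|I|\ge4$, and fix spacings $h_i\ge0$ for
$i\in I$. If $h_i>0$, the variable $\xi_i$ runs over $h_i\mathbb Z$, the shift
is $T_i$, and $\nabla_i=(T_i-1)/h_i$. If $h_i=0$, then $\xi_i\in\mathbb R$ and
$\nabla_i=\partial_i$. In both cases $T_i=1+h_i\nabla_i$. All fields are real,
and smooth in the continuous variables. We assume throughout that
\[ D_{ij}:=1-h_ih_jB_{ij}B_{ji}>0 , \]
and we consider, for distinct $i,j,k$, the system
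\begin{equation}\label{sys}
\Gamma_{k;ij}:=\nabla_kB_{ij}-\frac1{h_k}
\left(\frac{B_{ij}+h_kB_{ik}B_{kj}}{\sqrt{D_{ik}D_{jk}}}-B_{ij}\right)=0 .
\end{equation}
The singularity at $h_k=0$ is removable, and when all spacings vanish we get
\eqref{cont}. For $h_i=1$ this is the discrete Darboux system in the
normalisation of Konopelchenko and Schief \cite{KS}, which is also the one
used in \cite{BMS}.

We regard all expressions as functions of the spacings and of the jet
variables, that is, the fields $z$ and their $\nabla$-derivatives. If $f$ is
analytic in these, then so is $\nabla_kf=[f(z+h_k\nabla_kz)-f(z)]/h_k$, and at
$h_k=0$ this is the total derivative. Thus an identity between such
expressions which is proved for positive spacings also holds when some of them
vanish. I refer to this as the \emph{continuity argument}.

The following fact is known, but its proof supplies formulae that we need.

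\begin{theorem}\label{mdc}
The system \eqref{sys} is multidimensionally consistent.
\end{theorem}

\begin{proof}
By the continuity argument we may take all $h_i>0$. Let $A$ be the matrix with
$A_{ii}=1$ and $A_{ij}=-h_iB_{ij}$. Write $M/S$ for the Schur complement of a
matrix $M$ with respect to a set of indices $S$, and put
$\langle M\rangle_{ij}=M_{ij}/\sqrt{M_{ii}M_{jj}}$. On the indices different
from $k$, the system \eqref{sys} says that
\begin{equation}\label{schur}
T_kA=\langle A/k\rangle .
\end{equation}
Schur complementation commutes with rescalings of rows and columns, and
$(A/l)/k=A/\{k,l\}$. Hence $T_lT_kA=\langle A/\{k,l\}\rangle$, which is
symmetric in $k$ and $l$.
\end{proof}

For the principal minors on a set $S\not\ni k$, eq.\ \eqref{schur} gives
\begin{equation}\label{minors}
\det(T_kA)_S=\det A_{S\cup k}\Big/\prod_{i\in S}D_{ik}.
\end{equation}

We now define the Lagrangian. Take an increasing triple in $I$ and call it
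$1,2,3$. In formulae for this triple, $(ijk)$ denotes a cyclic permutation of
$(123)$, and
\[ u_k=B_{ij},\quad v_k=B_{ji},\quad u_k'=T_ku_k,\quad v_k'=T_kv_k,\quad
D_k=D_{ij},\quad D_k'=T_kD_k,\quad H=h_1h_2h_3 . \]
On the lattice, $(u_k,v_k)$ and $(u'_k,v'_k)$ sit on opposite faces of a cube.
The triple also carries three auxiliary fields $\sigma_1,\sigma_2,\sigma_3$,
and we put
\[ w_k=\tfrac12(h_i\sigma_j+h_j\sigma_i),\qquad E_k=e^{-h_kw_k}. \]
With $\Li(x)=-\int_0^xt^{-1}\log(1-t)\,\dd t$, the Lagrangian component is
\begin{align}\label{Lag}
\cL_{123}={}&\frac1H\sum_{k}\Bigl[\tfrac12\Li(h_ih_ju_kv_k)
+\tfrac12\Li(h_ih_ju_k'v_k')-\Li(h_ih_jE_ku_kv_k')\Bigr]\nonumber\\
&-\frac1H\Bigl[\Li(-Hu_1u_2u_3)+\Li(Hv_1'v_2'v_3')\Bigr]
-\frac12\sum_k\sigma_kw_k .
\end{align}
Fields are called \emph{admissible} if all arguments of the dilogarithms are
less than $1$. Each square bracket vanishes when any one of $h_1,h_2,h_3$
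does. (In the first bracket the three arguments coincide when $h_k=0$.) So
$\cL_{123}$ is analytic in the spacings and the jet variables. The linear map
$\sigma\mapsto w$ is symmetric, so $\cL_{123}$ depends on $\sigma$ only
through $w$. This map is invertible when $H\ne0$.

The shape of \eqref{Lag}, two cubic dilogarithms and a quadratic twist, was
suggested to me by the sum formula for the $q$-oscillator solution of the
tetrahedron equation, cf.\ \cite{KOS}. Similar terms occur in the discrete
density of \cite{XFP}.

Let $\lambda(x)=\Li'(x)=-x^{-1}\log(1-x)$, which is analytic and positive for
$x<1$. We shall use the analytic expressions
\begin{gather*}
N_k=N_{ij}=-\frac{\log D_{ij}}{h_ih_j},\qquad
\hat\sigma_k=-\frac{\log(1-h_ih_jE_ku_kv_k')}{h_ih_j},\qquad
g=\frac{\log(1+Hu_1u_2u_3)}{H},\\
\sigma_k^*=N_k+h_kg,\qquad
\theta_{ij}=-\theta_{ji}=\tfrac12\lambda(h_ih_jB_{ij}B_{ji})\,
(B_{ji}\,\delta B_{ij}-B_{ij}\,\delta B_{ji}).
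\end{gather*}
The images of $\hat\sigma$ and $\sigma^*$ under $\sigma\mapsto w$ are denoted
by $\hat w$ and $w^*$.

\begin{lemma}\label{var}
For admissible fields,
\begin{equation}\label{dL}
\delta\cL_{123}=\sum_k\Bigl[\nabla_k\theta_{ij}+P_k\,\delta u_k
+Q_k\,\delta v_k'+(\hat w_k-w_k)\,\delta\sigma_k\Bigr],
\end{equation}
where
\[ P_k=\lambda\Bigl(-\frac{Hu_kX_k}{D_k}\Bigr)\frac{X_k}{D_k},\qquad
Q_k=\lambda\Bigl(-\frac{Hv_k'Y_k}{D_k'}\Bigr)\frac{Y_k}{D_k'}, \]
and the analytic expressions $X_k,Y_k$ are defined by
\begin{align*}
h_kX_k&=v_k+h_ku_iu_j-(1+Hu_1u_2u_3)E_kv_k',\\
h_kY_k&=u_k'-h_kv_i'v_j'-(1-Hv_1'v_2'v_3')E_ku_k .
\end{align*}
\end{lemma}

\begin{proof}
It suffices to treat positive spacings and nonzero fields. Put $N_k'=T_kN_k$
and $g'=H^{-1}\log(1-Hv_1'v_2'v_3')$. From
$\delta\Li(x)=-\log(1-x)\,\delta\log x$ we get
\begin{align*}
\delta\cL_{123}={}&\sum_k\frac1{h_k}\Bigl[\tfrac12N_k\,\delta\log(u_kv_k)
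+\tfrac12N_k'\,\delta\log(u_k'v_k')-\hat\sigma_k\,\delta\log(u_kv_k')\Bigr]\\
&+\sum_k\Bigl[g\,\delta\log u_k+g'\,\delta\log v_k'
+(\hat\sigma_k-\sigma_k)\,\delta w_k\Bigr].
\end{align*}
By symmetry, $\sum(\hat\sigma_k-\sigma_k)\delta w_k
=\sum(\hat w_k-w_k)\delta\sigma_k$. Since
$\theta_{ij}=\frac12N_k\,\delta\log(u_k/v_k)$, subtracting
$\sum\nabla_k\theta_{ij}$ removes the terms with $\delta v_k$ and
$\delta u_k'$. What remains is \eqref{dL} with
\begin{equation}\label{PQ}
h_ku_kP_k=\sigma^*_k-\hat\sigma_k,\qquad
h_kv_k'Q_k=N_k'+h_kg'-\hat\sigma_k .
\end{equation}
Combining the logarithms,
\[ Hu_kP_k=\log\frac{(1+Hu_1u_2u_3)(1-h_ih_jE_ku_kv_k')}{D_k}
=\log\Bigl(1+\frac{Hu_kX_k}{D_k}\Bigr), \]
and in the same way $Hv_k'Q_k=\log(1+Hv_k'Y_k/D_k')$. The arguments of these
logarithms are positive by admissibility.
\end{proof}

By \eqref{dL}, the conventional EL equations of $\cL_{123}$ are
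$P_k=Q_k=0$ and $\hat w=w$. Each of them involves a single cube.

\begin{proposition}\label{EL}
For admissible values of the jet variables, the equations $P_k=Q_k=0$
$(k=1,2,3)$ and $\hat w=w$ are equivalent to the six equations \eqref{sys} for
the triple $1,2,3$ together with $w=w^*$.
\end{proposition}

\begin{proof}
As $\lambda>0$, the equations $P_k=0$ and $Q_k=0$ mean $X_k=0$ and $Y_k=0$. If
all $P_k$ vanish, then $\hat\sigma=\sigma^*$ by \eqref{PQ}, so that
$\hat w=w$ if and only if $w=w^*$. It therefore suffices to show that, when
$w=w^*$, the equations $X_k=Y_k=0$ are equivalent to \eqref{sys}.

For $w=w^*$ we have $E_k=\sqrt{D_iD_j}/(1+Hu_1u_2u_3)$, and hence
\[ X_k=-\sqrt{D_iD_j}\;\Gamma_{k;ji}. \]
Suppose these three expressions vanish. Then $v_k'=V_k/\sqrt{D_iD_j}$ with
$V_k=v_k+h_ku_iu_j$. Put
\[ \mathcal D=\det A_{123}
=1-\sum_kh_ih_ju_kv_k-H(u_1u_2u_3+v_1v_2v_3). \]
Expanding both sides verifies the polynomial identities
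\begin{align}
D_1D_2D_3-HV_1V_2V_3&=(1+Hu_1u_2u_3)\,\mathcal D,\label{id1}\\
h_kV_iV_j+u_k\mathcal D&=D_k\,(u_k+h_kv_iv_j).\label{id2}
\end{align}
By \eqref{id1}, $(1-Hv_1'v_2'v_3')E_k=\mathcal D/(D_k\sqrt{D_iD_j})$.
Moreover $v_i'v_j'=V_iV_j/(D_k\sqrt{D_iD_j})$. So \eqref{id2} gives
\[ h_kY_k=u_k'-\frac{u_k+h_kv_iv_j}{\sqrt{D_iD_j}},\qquad\text{that is,}\qquad
Y_k=\Gamma_{k;ij}. \]
The two resulting formulae for $X_k$ and $Y_k$ extend to vanishing spacings by
the continuity argument, and they prove the claim.
\end{proof}

On a solution with $w=w^*$ we have
$1-h_ih_jE_ku_kv_k'=D_k/(1+Hu_1u_2u_3)$, while $\mathcal D=D_k'D_iD_j>0$ by
\eqref{minors}. In view of \eqref{id1}, a solution of \eqref{sys} is therefore
admissible, with $\sigma=\sigma^*$, exactly when
\begin{equation}\label{adm}
1+h_ih_jh_kB_{ij}B_{jk}B_{ki}>0\qquad\text{for all } i<j<k .
\end{equation}
This is no restriction unless three directions are discrete.

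Let $\mathsf L=\sum_{i<j<k}\cL_{ijk}\,\dd\xi_i\wedge\dd\xi_j\wedge\dd\xi_k$,
understood as a difference form in the discrete directions. Up to an overall
sign, the components of $\dd\mathsf L$ are
\[ \cA_{ijkl}=\nabla_l\cL_{ijk}-\nabla_k\cL_{ijl}+\nabla_j\cL_{ikl}
-\nabla_i\cL_{jkl},\qquad i<j<k<l . \]

\begin{theorem}\label{main}
For every choice of spacings $h_i\ge0$ and all admissible fields, the
following are equivalent:
\begin{itemize}
\item[(a)] the multiform EL equations $\delta\dd\mathsf L=0$ hold;
\item[(b)] the conventional EL equations of every component $\cL_{ijk}$ hold;
\item[(c)] $B$ solves the Darboux system \eqref{sys}, and $w=w^*$ for every
triple.
\end{itemize}
On such fields $\dd\mathsf L=0$, and this zero is double. More precisely, near
a solution with $\sigma=\sigma^*$, each $\cA_{ijkl}$ is a quadratic form, with
analytic coefficients, in the $\Gamma$'s, the differences $\sigma-\sigma^*$,
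and their first $\nabla$-derivatives.
\end{theorem}

\begin{proof}
\emph{Equivalence.} Proposition \ref{EL} shows that (b) and (c) are
equivalent. If (b) holds, then \eqref{dL} reduces to
\begin{equation}\label{exact}
\delta\cL_{ijk}=\nabla_k\theta_{ij}+\nabla_i\theta_{jk}+\nabla_j\theta_{ki}.
\end{equation}
Since $\theta_{ij}$ is antisymmetric and does not depend on the third
direction, these terms cancel in pairs in $\delta\cA_{ijkl}$. This gives (a).

Conversely, assume (a). Fix a triple $i,j,k$, a fourth index $l$ and a
compactly supported variation. Integrate (or sum) the corresponding component
of $\delta\dd\mathsf L$ over $\xi_i,\xi_j,\xi_k$ and over $\xi_l<a$. All that
survives is the variation of the action of $\cL_{ijk}$ on the hyperplane
$\xi_l=a$. This gives (b).

\emph{Closure.} As in \cite{BPS14}, the idea is that $\dd\mathsf L$ is locally
constant on solutions. We must show that the constant is zero on every
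component of the solution set. Let all spacings be positive. For $J\subset I$,
let $\cP_J$ be the open set of values $(B_{ij})_{i,j\in J}$ for which all
principal minors of $A_J$ are positive. This set is star-shaped about $B=0$.
Indeed, replacing $B$ by $tB$ with $0\le t\le1$ replaces $\det A_S$ by
\[ \det\bigl((1-t)\mathbf 1+tA\bigr)_S
=\sum_{S'\subset S}(1-t)^{|S\setminus S'|}\,t^{|S'|}\det A_{S'}>0 . \]
By \eqref{minors}, the base values of a solution on a 4-cube with all
$D_{ij}>0$ lie in $\cP_{ijkl}$. Also by \eqref{minors}, the shift
\eqref{schur} in the direction $l$ maps $\cP_{ijkl}$ into $\cP_{ijk}$.

Express the shifted fields through \eqref{sys}. The right-hand side of
\eqref{exact} then becomes an analytic 1-form $\Theta_{ijk}$ on $\cP_{ijk}$.
Let $\cP^+_{ijk}\subset\cP_{ijk}$ be the subset on which \eqref{adm} holds. It
is again open and star-shaped about $0$. On $\cP^+_{ijk}$ the form
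$\Theta_{ijk}$ is the differential of the on-shell value of $\cL_{ijk}$, which
vanishes at $B=0$. By analyticity $\Theta_{ijk}$ is closed on all of
$\cP_{ijk}$. So the on-shell Lagrangian extends to a primitive of
$\Theta_{ijk}$ on $\cP_{ijk}$.

Form $\cA_{ijkl}$ from these extensions. It is a function on the connected set
$\cP_{ijkl}$. Its differential vanishes by the pairwise cancellation above,
and its value at $B=0$ is zero. Hence it vanishes identically.

For arbitrary spacings, the on-shell value of $\cA_{ijkl}$ is an analytic
function of the spacings and the twelve base values, on the open set defined
by admissibility. It vanishes there by the continuity argument.

\emph{Double zero.} Off shell, $\cA$ depends on $B_{ij}$, $\nabla_kB_{ij}$,
$\nabla_lB_{ij}$ and $\nabla_k\nabla_lB_{ij}$, where now $(i,j)$ runs over the
ordered pairs in the quadruple and $k<l$ are the other two indices. It also
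depends on the $\sigma$ of each triple and on its $\nabla$-derivative in the
fourth direction. By a unitriangular change of variables we can use instead
\[ B_{ij};\qquad \Gamma_{k;ij},\quad\Gamma_{l;ij},\quad\nabla_l\Gamma_{k;ij},
\quad\sigma-\sigma^*,\quad\nabla(\sigma-\sigma^*). \]
Where the variables after the semicolon vanish, so does
$\nabla_k\Gamma_{l;ij}$, by Theorem \ref{mdc}. On this set we have shown that
$\cA$ and all its first partial derivatives are zero. Taylor's formula with
integral remainder gives the quadratic form.
\end{proof}

\begin{corollary}
When all spacings vanish, the auxiliary fields drop out, $\cL_{ijk}$ equals
\eqref{NL}, and Theorem \ref{main} gives Theorem 2.2 of \cite{Nij22}.
\end{corollary}

\begin{proof}
At $h_k=0$, the $k$th term in the first line of \eqref{Lag} equals
\begin{equation}\label{kin}
\lambda(h_ih_ju_kv_k)\Bigl[\tfrac12(v_k\nabla_ku_k-u_k\nabla_kv_k)
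+w_ku_kv_k\Bigr].
\end{equation}
At $H=0$ the cubic dilogarithms contribute $u_1u_2u_3-v_1'v_2'v_3'$. If all
spacings vanish, then $\lambda=1$, $w=0$ and $v_k'=v_k$.
\end{proof}

With one discrete direction, say $h_3=h$ and $h_1=h_2=0$, the component is
still polynomial. Eliminating $\sigma_1=u_1v_1$ and $\sigma_2=u_2v_2$, we find
\[ \cL_{123}=\tfrac12\sum_{k=1,2}(v_k\partial_ku_k-u_k\partial_kv_k)
+\tfrac12(v_3'\nabla_3u_3-u_3\nabla_3v_3)
+u_1u_2u_3-v_1v_2v_3'+\tfrac h2u_1v_1u_2v_2 . \]

The Lax system is covered as well, by the device used in \cite{Nij22}. Adjoin
a direction $0$ with $h_0=0$ and put $\Phi_i=B_{i0}$. Then the EL equations
include the linear problem
$T_k\Phi_i=(\Phi_i+h_kB_{ik}\Phi_k)/\sqrt{D_{ik}}$, and its adjoint for the
fields $B_{0i}$.

\section{The conventional discrete Darboux system}

In this section all $h_i=1$ and $\Delta_k=T_k-1$. The discrete system of
\cite{Nij22} is $\Delta_kC_{ij}=C_{ik}T_kC_{kj}$. In terms of
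$\beta_{ij}=T_iC_{ij}$ it reads $\Delta_k\beta_{ij}=\beta_{ik}T_i\beta_{kj}$,
or, solved for the shifted fields,
\begin{equation}\label{conv}
T_k\beta_{ij}=(1-\beta_{ik}\beta_{ki})^{-1}(\beta_{ij}+\beta_{ik}\beta_{kj}).
\end{equation}
This differs from \eqref{sys} by a gauge transformation. In both systems
$T_kD_{ij}/D_{ij}=\mathcal D/(D_1D_2D_3)$ is symmetric in $i,j,k$, where in
\eqref{conv} we take $D_{ij}=1-\beta_{ij}\beta_{ji}>0$. So the equations
$T_jr_i=r_i\sqrt{D_{ij}}$, $j\neq i$, have positive solutions. The
substitution
\[ B_{ij}=r_i\,\beta_{ij}\,r_j^{-1} \]
preserves $D_{ij}$ and turns each system into the other. Thus solutions
correspond one-to-one, modulo the usual rescalings by positive factors
$f_i(\xi_i)/f_j(\xi_j)$.

One may ask whether the square roots can be avoided by working with
\eqref{conv} directly. For Lagrangians on the elementary cube they cannot.

\begin{proposition}\label{nogo}
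Let $\cL$ be a function, analytic near $0$, of the twelve values
$\beta_{ij},T_k\beta_{ij}$ on the faces of a cube in $\mathbb Z^3$. Suppose
that the EL equations at a face hold whenever the two adjacent cubes carry a
small solution of \eqref{conv}. Then
\[ \cL=\mathrm{const}+\sum_k\Delta_k\,\chi_k(\beta_{ij},\beta_{ji})+\cL_0 \]
near $0$, where $\cL_0$ and all its first derivatives vanish on solutions.
\end{proposition}

\begin{proof}
Write $z_k=(u_k,v_k)=(\beta_{ij},\beta_{ji})$. A small solution on one cube is
parametrised by $(z_1,z_2,z_3)$, and equally by $(z_1',z_2',z_3')$. So once
the values on a face are fixed, the remaining data of the two adjacent cubes
are independent of each other. The EL equations at that face say that the
contributions of the two cubes cancel. Hence each contribution depends only on
the values on the face. In other words, there are 1-forms $\vartheta_k$ in two
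variables such that, at every solution and for all twelve variations,
\[ \delta\cL=\sum_k\bigl[\vartheta_k(z_k')-\vartheta_k(z_k)\bigr]. \]
Write $\delta\vartheta_k=\omega_k\,\delta u_k\wedge\delta v_k$. Restricting to
solutions and differentiating, we get
\begin{equation}\label{sympl}
\sum_k\omega_k(z_k')\,\delta u_k'\wedge\delta v_k'
=\sum_k\omega_k(z_k)\,\delta u_k\wedge\delta v_k .
\end{equation}
On the subspace $u_3=v_3=0$, the map \eqref{conv} is
\[ z_1'=\Bigl(u_1,\frac{v_1}{D_2}\Bigr),\qquad
z_2'=\Bigl(\frac{u_2}{D_1},v_2\Bigr),\qquad
z_3'=\Bigl(\frac{v_1v_2}{D_2},\frac{u_1u_2}{D_1}\Bigr). \]
Take the coefficient of $\delta u_1\wedge\delta u_2$ in \eqref{sympl} at
$u_2=0$. Only the term $k=1$ on the left contributes, and it gives
$\omega_1(u_1,v_1)\,v_1v_2=0$. Hence $\omega_1=0$, and by cyclic symmetry
$\omega_2=\omega_3=0$. So $\vartheta_k=\delta\chi_k$. The function
$\cL-\sum\Delta_k\chi_k$ then has zero differential along the solutions, which
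proves the claim.
\end{proof}

Such a Lagrangian is trivial: up to a total difference it consists of products
of the equations themselves. The proof is unchanged if $\cL$ contains
auxiliary fields attached to the cube, provided that on solutions they are
analytic functions of the face values. By contrast, \eqref{Lag} carries the
nondegenerate form
$\delta\theta_{ij}=-\delta B_{ij}\wedge\delta B_{ji}/D_{ij}$, which is the
symplectic form of \cite{BS,BMS} up to a constant factor.

\section{Connection with the KP $\tau$-function}

On solutions of \eqref{sys}, eq.\ \eqref{minors} gives
\begin{equation}\label{N3}
\nabla_kN_{ij}=-\frac1H\log\frac{\mathcal D}{D_1D_2D_3},
\end{equation}
which is symmetric in $i,j,k$. This is the compatibility condition for the
potential $\tau$ defined by
\[ N_{ij}=-\nabla_i\nabla_j\log\tau . \]
It is the $\tau$-function of the conjugate net or quadrilateral lattice, and
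its identification with the KP $\tau$-function in Miwa variables is explained
in \cite{MAK,Dol,Nij22}.

We can pass to this single field by a Legendre transformation on the faces.
Put $\phi_{ij}=\frac12\log|B_{ij}/B_{ji}|$, so that
$\theta_{ij}=N_{ij}\,\delta\phi_{ij}$, and define
\[ \mathcal F_{123}=\sum_k\nabla_k(N_{ij}\phi_{ij})-\cL_{123}. \]
Here the derivatives of $B$ are eliminated by \eqref{sys} and
$\sigma=\sigma^*$, so $\mathcal F_{123}$ is a function of the six values
$u_k,v_k$.

\begin{proposition}
Let $B$ be an admissible solution with potential $\tau$. Suppose that no
$B_{ij}$ vanishes and that $u_1u_2u_3\ne v_1v_2v_3$ for every triple. Then,
near this solution, each $\mathcal F_{ijk}$ is a function of the mixed second
and third $\nabla$-derivatives of $\log\tau$ alone. The 3-form $\mathsf F$
with these components satisfies $\dd\mathsf F=0$ and $\delta\dd\mathsf F=0$ at
$\tau$, for arbitrary variations of $\tau$.
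\end{proposition}

\begin{proof}
By \eqref{exact}, any variation of the six values gives
\begin{equation}\label{dF}
\delta\mathcal F_{123}=\sum_k\nabla_k(\phi_{ij}\,\delta N_{ij})
=\sum_k\bigl[(\nabla_k\phi_{ij})\,\delta N_{ij}
+(T_k\phi_{ij})\,\delta\nabla_kN_{ij}\bigr].
\end{equation}
The three $N_{ij}$ and the quantity \eqref{N3} are functionally independent.
Indeed, at fixed $N_{ij}$ the derivative of \eqref{N3} with respect to
$u_1u_2u_3$ is $(1-v_1v_2v_3/u_1u_2u_3)/\mathcal D\ne0$. So \eqref{dF} shows
that $\mathcal F_{123}$ is locally a function of these four quantities.

It also follows that \eqref{dF} holds for every variation of $\tau$, with
$\phi$ taken from the given solution. Thus $\delta\mathsf F$ is exact, and
$\delta\dd\mathsf F=0$. Finally, on the solution $\mathsf F+\mathsf L$ is
exact, so $\dd\mathsf F=-\dd\mathsf L=0$.
\end{proof}

When all spacings vanish, put $c=u_1u_2u_3$ and $\bar c=v_1v_2v_3$. Then
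$c+\bar c=\partial_3N_{12}$, $c\bar c=N_{12}N_{23}N_{31}$, and
\[ \mathcal F_{123}=\bar c-c+\tfrac12(c+\bar c)\log|c/\bar c| . \]
This is the continuous density of \cite{XFP}. The transformation above is thus
the direct route from \eqref{NL} to that density which is asked for in
Remark 1 of \cite{XFP}. For nonzero spacings it gives closed discrete and
semi-discrete 3-forms in $\tau$.

\section{Generalisation to the matrix case}

Let $\bB_{ij}$ be real $m_i\times m_j$ matrices. In place of the square root
we use the Gauss factorisation
\[ \mathbf 1-h_ih_k\bB_{ik}\bB_{ki}=L_{ik}R_{ik}, \]
where $L_{ik}$ is lower triangular, $R_{ik}$ is upper triangular, and the two
have the same positive diagonal. It exists and is unique when the leading
principal minors are positive. The matrix Darboux system is
\begin{equation}\label{msys}
\nabla_k\bB_{ij}=\frac1{h_k}\Bigl(L_{ik}^{-1}
(\bB_{ij}+h_k\bB_{ik}\bB_{kj})R_{jk}^{-1}-\bB_{ij}\Bigr).
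\end{equation}
At zero spacings it is the matrix system of \cite{Nij22}, with
$\bB_{ij}=G_{ji}J_j$ in the notation of that paper.

At unit spacings it is a gauge transform of the non-Abelian system
\eqref{conv}. That system has potentials $\rho_i$ with
$T_k\rho_i=\rho_i(\mathbf 1-\beta_{ik}\beta_{ki})$, cf.\ \cite{DLW}. Where
these have Gauss factorisations $\rho_i=L_iR_i$, put
$\bB_{ij}=R_i\beta_{ij}R_j^{-1}$. Then $T_k\rho_i=L_iL_{ik}R_{ik}R_i$, so that
$T_kR_i=R_{ik}R_i$, and \eqref{conv} becomes \eqref{msys}.

We shall see that one matrix step in direction $k$ consists of $m_k$ scalar
steps. This is a classical analogue of the familiar blocking of
three-dimensional vertex models.

Let $\bA$ be the block matrix with identity blocks on the diagonal and
$-h_i\bB_{ij}$ off it. Label its rows and columns by pairs $(i,\alpha)$ with
$0\le\alpha<m_i$. For a multi-index $\mu$ with $0\le\mu_i\le m_i$, put
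$[\mu]=\{(i,\alpha):\alpha<\mu_i\}$ and $\tau_\mu=\det\bA_{[\mu]}$. Let $e_i$
be the unit multi-indices. For $\mu_i<m_i$ and $\mu_j<m_j$, and where the
minors are positive, define $b_{ij}(\mu)$ by
\begin{equation}\label{b}
-h_i\,b_{ij}(\mu)=\frac{\tau_\mu\,(\bA/[\mu])_{(i,\mu_i),(j,\mu_j)}}
{\sqrt{\tau_{\mu+e_i}\,\tau_{\mu+e_j}}} .
\end{equation}
The off-diagonal entries in row $(i,\mu_i)$ of $\bA$ are divisible by $h_i$,
so $b_{ij}$ is analytic in the spacings. Sylvester's identity gives
\begin{equation}\label{syl}
\tau_\mu\,\tau_{\mu+e_i+e_j}=\tau_{\mu+e_i}\,\tau_{\mu+e_j}
\bigl(1-h_ih_jb_{ij}(\mu)b_{ji}(\mu)\bigr).
\end{equation}
The values $b_{ij}(\mu),b_{ji}(\mu)$ with $\mu$ supported on $\{i,j\}$ depend
only on $(\bB_{ij},\bB_{ji})$. We call them the \emph{face coordinates} of
this pair. From now on we assume $\tau_\mu>0$ for all such $\mu$, which in
particular ensures that the Gauss factorisations exist.

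\begin{lemma}\label{sub}
\begin{itemize}
\item[(i)] The face coordinates map this domain of pairs
$(\bB_{ij},\bB_{ji})$ diffeomorphically onto the set where all
$1-h_ih_jb_{ij}b_{ji}>0$. If $h_ih_j=0$, they are the matrix entries.
\item[(ii)] If all $\tau_\mu>0$, then $b$ solves the scalar system
\eqref{sys}, with $\nabla_kb$ read as $[b(\mu+e_k)-b(\mu)]/h_k$.
\item[(iii)] In that case the values of $b_{ij},b_{ji}$ on the face
$\mu=m_ke_k+\mu_ie_i+\mu_je_j$ are the face coordinates of the pair
$(T_k\bB_{ij},T_k\bB_{ji})$ prescribed by \eqref{msys}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{b}, $b_{ij}(\mu)$ is a positive multiple of
$(\bB_{ij})_{\mu_i\mu_j}$ plus a remainder, and similarly for $b_{ji}(\mu)$.
The multiplier and the remainder involve only entries
$(\bB_{ij})_{\alpha\gamma}$ and $(\bB_{ji})_{\gamma\alpha}$ with
$\alpha\le\mu_i$, $\gamma\le\mu_j$ and $(\alpha,\gamma)\ne(\mu_i,\mu_j)$. So
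the map can be inverted recursively, and \eqref{syl} identifies its image. If
$h_ih_j=0$, the multiplier is $1$ and the remainder is $0$.

(ii) The numbers $-h_ib_{ij}(\mu)$ are the off-diagonal entries of
$\langle M\rangle$, where $M$ is the submatrix of $\bA/[\mu]$ on the labels
$(i,\mu_i)$. Passing to $\mu+e_k$ takes one more Schur complement, and this is
\eqref{schur}.

(iii) By \eqref{msys}, the part of $\bA/[m_ke_k]$ in the blocks $i,j$ equals
\[ \operatorname{diag}(L_{ik},L_{jk})\;(T_k\bA)\;
\operatorname{diag}(R_{ik},R_{jk}). \]
Up to a fixed sign, the numerator in \eqref{b} is the minor with rows
$[\mu+e_i]$ and columns $[\mu+e_j]$. The triangular factors multiply any minor
with rows $[\mu']$ and columns $[\mu'']$ by the product of their diagonal
entries over these two sets. Since $L$ and $R$ have the same diagonal, these
products cancel in \eqref{b}.
\end{proof}

Applying (iii) twice shows that \eqref{msys} is multidimensionally consistent
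on this domain.

To define the Lagrangian of a triple $1,2,3$, divide the cube into
$m_1m_2m_3$ cells, labelled by $\mu$. Each cell carries its own $\sigma(\mu)$,
three pairs $z_k(\mu)=(u_k,v_k)$, and three increments $\dot z_k(\mu)$. These
are related by
\[ z_k(\mu+e_k)=z_k(\mu)+h_k\dot z_k(\mu),\qquad
\sum_{\mu_k=0}^{m_k-1}\dot z_k(\mu)=\nabla_k\bigl(z_k|_{\mu_k=0}\bigr), \]
where $z_k|_{\mu_k=0}$ are the face coordinates of $(\bB_{ij},\bB_{ji})$.
Apart from this sum rule the increments are free auxiliary fields. For
$h_k>0$ this just means that the values on interior cell faces are free. Put
\begin{equation}\label{ML}
\mathcal M_{123}=\sum_\mu\cL_{123}\bigl(z(\mu),\dot z(\mu),\sigma(\mu)\bigr),
\end{equation}
with $\dot z_k$ in place of $\nabla_kz_k$, and let $\mathsf M$ be the 3-form
with these components. Fields are admissible if they are so in every cell.

If $h_k=0$, then $z_k$ is constant along each column of cells in direction
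$k$. By \eqref{kin}, $\mathcal M_{123}$ then depends on the $\dot z_k$ only
through their sum along the column. When all spacings vanish, Lemma
\ref{sub}(i) therefore gives
\[ \mathcal M_{ijk}=\tr\Bigl\{\tfrac12\sum_{\rm cycl}
(\bB_{ji}\partial_k\bB_{ij}-\bB_{ij}\partial_k\bB_{ji})
+\bB_{ij}\bB_{jk}\bB_{ki}-\bB_{ji}\bB_{ik}\bB_{kj}\Bigr\}, \]
which is the matrix Lagrangian in Theorem 5.1 of \cite{Nij22}.

\begin{theorem}\label{matrix}
Let the spacings $h_i\ge0$ and the sizes $m_i$ be arbitrary.
\begin{itemize}
\item[(a)] If admissible fields satisfy $\delta\dd\mathsf M=0$, then $\bB$
solves \eqref{msys}.
\item[(b)] Let $\bB$ be a solution of \eqref{msys} such that, at every point,
all $\tau_\mu>0$ and $b$ satisfies \eqref{adm}. Take the increments from $b$
and put $\sigma=\sigma^*$ in each cell. Then $\delta\dd\mathsf M=0$ and
$\dd\mathsf M=0$, so that $\dd\mathsf M$ has a double zero.
\end{itemize}
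The conditions in (b) hold whenever the matrices $h_i\bB_{ij}$ are small
enough.
\end{theorem}

\begin{proof}
Sum \eqref{dL} over the cells. The $\theta$-terms telescope along the columns,
and we obtain
\begin{equation}\label{dM}
\delta\mathcal M_{123}=\sum_k\nabla_k\boldsymbol\theta_{ij}
+\sum_{\mu,k}\bigl[P_k\,\delta u_k+Q_k\,\delta v_k'
+(\hat w_k-w_k)\,\delta\sigma_k\bigr].
\end{equation}
Here $\boldsymbol\theta_{ij}$ is the sum of $\theta_{ij}$ over the face
coordinates of $(\bB_{ij},\bB_{ji})$.

(a) As in Theorem \ref{main}, the conventional EL equations of each component
hold. By Lemma \ref{sub}(i) we may vary the face coordinates instead of the
matrix entries. Then \eqref{dM} gives $\hat w=w$ in every cell. If $h_k>0$, it
also gives $P_k=Q_k=0$ in every cell.

If $h_k=0$, it gives only that the sums of $P_k$ and of $Q_k$ along each
column vanish. In this case $P_k=X_k/D_k$ and $Q_k=Y_k/D_k$, with $D_k$
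constant along the column. Moreover $X_k+\dot v_k$ and $Y_k-\dot u_k$ do not
contain $\dot z_k$, and neither does any other equation. So we can
redistribute the increments $\dot z_k$ along the column, keeping their sum, to
make $P_k=Q_k=0$ in every cell. This does not change $\bB$.

By Proposition \ref{EL}, the scalar system now holds in every cell. It
determines the cell values from those on the three faces $\mu_k=0$. By
induction over the cells and Lemma \ref{sub}(ii), these values coincide with
$b$. At each step \eqref{syl} and admissibility show that the next minor
$\tau_\mu$ is positive. Lemma \ref{sub}(iii) and (i) then give \eqref{msys}.
For $h_k=0$ we use here the identity (iii) after subtracting the values at
$\mu_k=0$ and dividing by $h_k$, which is valid by the continuity argument.

(b) By Lemma \ref{sub} and Proposition \ref{EL}, the last sum in \eqref{dM}
vanishes. So $\delta\mathsf M$ is exact and $\delta\dd\mathsf M=0$. For
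positive spacings, $b$ is an admissible scalar solution on the subdivided
4-cube. By Lemma \ref{sub}(iii) it restricts to the prescribed cell values on
all eight boundary cubes. The component of $\dd\mathsf M$ on the 4-cube is
then the sum of the components of $\dd\mathsf L$ on its cells, and each of
these vanishes by the closure proof of Theorem \ref{main}. The continuity
argument covers the other spacings.

Finally, if the $h_i\bB_{ij}$ are small, then all $\tau_\mu$ are close to $1$
and all $h_ib_{ij}$ are small, which gives the last assertion.
\end{proof}

\section{Discussion}

The question left open in \cite{Nij22} has a two-part answer. In the
conventional normalisation the discrete Darboux system has only trivial
Lagrangians on the elementary cube. In the symmetric normalisation it has the
Lagrangian 3-form \eqref{Lag}, of which the continuous Darboux--KP 3-form is
the value at zero spacing. Even for a single component, the EL equations are
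the first-order Darboux equations themselves, rather than a higher-order
consequence of them.

The construction has some limits. The discrete components contain auxiliary
fields, and they are defined for increasing triples rather than by a formula
that is antisymmetric off shell. The fields are real and subject to the stated
inequalities; for general complex fields one would have to keep track of the
branches of the dilogarithm. The double zero is established without a closed
formula for the coefficients of the quadratic form. In the matrix case,
\eqref{ML} depends on an ordering of the basis in each block, and it would be
desirable to have a covariant expression, presumably with a Wess--Zumino term.

The symplectic form of \eqref{Lag} is the one whose quantisation solves the
tetrahedron equation \cite{BS,BMS}. It is therefore natural to expect that the
closure relation of Theorem \ref{main} is a semiclassical limit of that
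equation, and that \eqref{Lag} is a lattice version of the Chern--Simons
action of \cite{MNR}. Neither statement is proved here.

\end{document}
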